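\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cond}{\mathfrak{N}}
\newcommand{\Qb}{\overline{\QQ}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sw}{Sw}
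\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Curves of every genus and the small conductor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Standard conjectures on $L$-functions imply that a curve of genus $g$ over
$\QQ$ has conductor larger than $10^g$. We prove that for every $g$ there is
such a curve with conductor at most $A^g$, where $A$ is an absolute constant.
This was known only for an exponentially sparse set of genera. More precisely,
for every $T\geq A^g$ we construct at least $T^c$ curves of genus $g$ whose
conductor and minimal discriminant are at most $T$, with $c>0$ independent of
$g$.
\end{abstract}

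\section{Introduction}\label{Sintro}

\subsection{The small conductor problem}\label{Sproblem}

Let $Y$ be a smooth, projective, geometrically connected curve of genus
$g\geq1$ over $\QQ$, and let $\cond(Y)$ be the conductor of its Jacobian. Write
$\cond_{\min}(g)$ for the least value of $\cond(Y)$ in genus $g$. For instance,
$\cond_{\min}(1)=11$. Mestre (\cite{Mestre}) showed that
\begin{equation}\label{Emestre}
   \cond(Y)>10^g,
\end{equation}
provided that the completed $L$-function of $Y$ is entire of order one and
satisfies the expected functional equation.

Mestre's argument applies to all abelian varieties, and for these it gives the
right order of growth, since the $g$th power of an elliptic curve of conductor
$11$ has conductor $11^g$. Curves are much harder to come by. The modular curve
$X_0(p)$ has genus $g\sim p/12$ and conductor $p^g$, so its logarithmic
conductor has order $g\log g$. In 2022, Venkatesh asked how small the
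logarithmic conductor of a curve can be in comparison with its genus, and in
particular whether it is $O(g)$ along some sequence of curves of growing genus
(see \cite{KP}, \S1). To find the order of magnitude of $\log\cond_{\min}(g)$,
one needs such curves in all genera.

\begin{prob}[The small conductor problem]\label{Pmain}
Is there a constant $A$ such that $\cond_{\min}(g)\leq A^g$ for every
$g\geq1$?
\end{prob}

\subsection{Previously known results}\label{Sknown}

The question about sequences was recently answered by Keller and Pagano
(\cite{KP}). By a Golod--Shafarevich argument, they construct an infinite tower
of \'etale double covers of a regular projective arithmetic surface, in which a
section splits completely. They report that Chenal has independently found an
arithmetic surface with a section and infinite fundamental group. The curves in
the tower of \cite{KP} satisfy $\log\cond(Y)=O(g)$. Their genera have the form
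$1+2^\nu(g_0-1)$, so only $O(\log x)$ of the integers up to $x$ occur. As far
as we know, the best bound available for all $g$ has been
$\log\cond_{\min}(g)=O(g\log g)$, which comes from hyperelliptic curves (see
Remark \ref{Rhyper}).

There is a similar gap in the theory of curves with many points over a finite
field, where class field towers also produce a sparse set of genera. It was
closed by Elkies, Howe, Kresch, Poonen, Wetherell and Zieve (\cite{EHKPWZ}),
who reach the missing genera through ramified double covers of the curves in a
tower. We borrow this idea. Over $\QQ$, however, a double cover acquires new
bad primes wherever its branch points collide. One must therefore find a branch
divisor that is arithmetically very small and also has an exactly prescribed
degree. The pigeonhole principle gives small divisors, but it gives no exact
control over their degree.

\subsection{Main result}\label{Snew}

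Besides the conductor, we bound the minimal discriminant $\Delta(Y)$ and the
Faltings height $h(Y)$ over $\QQ$. Both are recalled in \S\ref{Sheights}.

\begin{thm}\label{Tmain}
There are absolute constants $A>1$ and $c>0$ with the following property. For
every $g\geq2$ and every real number $T\geq A^g$, there are at least $T^c$
curves $Y$ of genus $g$ over $\QQ$, pairwise non-isomorphic over $\Qb$, such
that
\[
   \cond(Y)\leq\Delta(Y)\leq T,\qquad h(Y)\leq\log T,\qquad
   \abs{Y(\QQ)}\geq cg.
\]
\end{thm}

\begin{cor}\label{Cmain}
Problem \ref{Pmain} has a positive answer. If the $L$-functions of curves over
$\QQ$ satisfy the hypotheses of \eqref{Emestre}, then $\log\cond_{\min}(g)/g$
lies between two positive constants.
\end{cor}

\begin{rem}\label{Rmain}
\begin{enumerate}
\item Theorem \ref{Tmain} assumes no conjecture. It uses the existence of the
tower from the preprint \cite{KP}, which we state as Theorem \ref{TKP}, but
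nothing about its construction or its bad fibers.
\item We have not tried to compute $A$ or $c$. Our method would give a very
large value of $A$.
\item For large $g$ our curves cover curves of positive genus, so their
Jacobians are not simple. We do not know whether Problem \ref{Pmain} can be
solved with absolutely simple Jacobians.
\end{enumerate}
\end{rem}

\subsection{Outline of the paper}

In \S\ref{Sheights} we state an inequality that bounds $\Delta(Y)$ in terms of
$h(Y)$, and we explain how to estimate the height of a double cover. Because of
this inequality, we never have to compute the reduction of our curves at a bad
prime. In \S\ref{Sred} we reduce Theorem \ref{Tmain} to two statements about
heights, one for bounded genus and one for large genus. The first is proved in
\S\ref{Sbounded}.

The second occupies \S\ref{Stower} and \S\ref{Sproof}. Our double covers are
built from differentials of the second kind on a curve in the tower, with
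double poles at the split rational points. Each pole adds one to the genus of
the cover. The polar parts of the small differentials contain the difference
set of a large code, and a theorem of Keevash and Long on forbidden distances
in codes lets us prescribe the number of poles exactly. The proofs of two
auxiliary results are deferred to \S\ref{Stechnical}.

\subsection{Conventions}

A \emph{curve} is smooth, projective and geometrically connected over $\QQ$. A
\emph{regular model} of a curve is regular, flat and projective over $\ZZ$, and
$\omega$ denotes its relative dualizing sheaf. For a $(1,0)$-form $\xi$ on a
Riemann surface and an open subset $V$, we put
$\norm{\xi}_V^2=\frac{i}{2}\int_V\xi\wedge\bar\xi$, and we drop the subscript
when $V$ is the whole surface. A $(0,1)$-form is given the norm of its
conjugate. The Euclidean norm of $a\in\RR^N$ is $\abs{a}$, and the
\emph{weight} of $a$ is the number of its nonzero coordinates.

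\section{Heights and discriminants}\label{Sheights}

Let $Y$ be a curve of genus $g\geq2$, with minimal regular model $\cY$. The
group $\Lambda(Y):=H^0(\cY,\omega)$ is free of rank $g$, and it does not change
if $\cY$ is replaced by another regular model. The norm $\norm{\cdot}$ on
$Y(\CC)$ makes it a Euclidean lattice. The \emph{Faltings height} of $Y$ over
$\QQ$ is
\[
   h(Y):=-\log\covol\Lambda(Y).
\]
The \emph{minimal discriminant} of $Y$ is $\Delta(Y):=\prod_pp^{a_p}$, where
\[
   a_p:=\chi(\cY_{\overline{\FF}_p})-\chi(Y_{\Qb})+\Sw_p.
\]
Here $\chi$ is the \'etale Euler characteristic, and $\Sw_p$ is the Swan
conductor at $p$ of the first \'etale cohomology group of $Y_{\Qb}$.

\begin{prop}\label{Pnoether}
We have $0\leq\log\cond(Y)\leq\log\Delta(Y)\leq12h(Y)+6g\log(2\pi^2)$.
\end{prop}

This is a combination of known results in Arakelov theory, and the details are
given in \S\ref{Snoether}. We use it twice: to bound the discriminants of our
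curves from above, and to bound the heights of the curves in the tower from
below.

Our upper bounds for heights come from the simplest case of the slope method
(see \cite{Bost}, \S4).

\begin{lem}\label{Lhadamard}
Let $\lambda_1,\ldots,\lambda_r:\Lambda(Y)\to\ZZ$ be homomorphisms whose
kernels have trivial intersection. Suppose that
$\abs{\lambda_k(\xi)}\leq\kappa_k\norm{\xi}$ on $\Lambda(Y)\otimes\RR$, where
$\kappa_k\geq1$. Then $h(Y)\leq\sum_k\log\kappa_k$.
\end{lem}

\begin{proof}
We may assume that $\lambda_1,\ldots,\lambda_g$ are linearly independent. Their
determinant on a basis of $\Lambda(Y)$ is a nonzero integer. By Hadamard's
inequality, its absolute value is at most
$\kappa_1\cdots\kappa_g\covol\Lambda(Y)$.
\end{proof}

Now let $\cX$ be a regular model of a curve $X$ of any genus, let $\cM$ be a
line bundle on $\cX$, and let $F\in H^0(\cX,\cM^{\otimes2})$. Suppose that $F$
has a zero of odd order on $X$, and that $Y\to X$ is the double cover given
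birationally by $y^2=F$.

\begin{lem}\label{Ltrace}
The map $\xi\mapsto(\Tr\xi,\Tr(y\xi))$ is an injection
\[
   \Lambda(Y)\hookrightarrow H^0(\cX,\omega)\oplus H^0(\cX,\omega\otimes\cM).
\]
If $\cM$ is trivialized on an open set $V\subseteq X(\CC)$, and
$\abs{F}\leq K^2$ there, then every holomorphic differential $\xi$ on $Y(\CC)$
satisfies
\[
   \norm{\Tr\xi}_V\leq\sqrt2\,\norm{\xi},\qquad
   \norm{\Tr(y\xi)}_V\leq\sqrt2\,K\norm{\xi}.
\]
\end{lem}

\begin{proof}
Choose a regular model of $Y$ with a morphism $\pi$ to $\cX$. Since this model
is normal, $y$ is a global section of $\pi^*\cM$. Over the points of
codimension one of $\cX$ the map $\pi$ is finite and flat, so by duality the
trace sends $\pi_*\omega$ into $\omega$ at these points. As $\cX$ is normal,
$\Tr\xi$ and $\Tr(y\xi)$ are global sections. Injectivity follows from
$2\xi=\Tr\xi+y^{-1}\Tr(y\xi)$. For the estimates, apply the inequality
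$\abs{u+v}^2\leq2\abs{u}^2+2\abs{v}^2$ to the two local branches of $\xi$, and
integrate.
\end{proof}

\section{The reduction to heights}\label{Sred}

Consider the following statement about an integer $g\geq2$ and constants
$C_0,c_0>0$ and $M_0\geq2$, with $M_0$ an integer.

\begin{claim}\label{claim}
For every integer $M\geq M_0$ there are at least $M^{c_0g}$ curves $Y$ of genus
$g$, pairwise non-isomorphic over $\Qb$, such that $h(Y)\leq C_0g\log M$ and
$\abs{Y(\QQ)}\geq c_0g$.
\end{claim}

We treat bounded and large genus separately.

\begin{lem}\label{Lbounded}
For each $g\geq2$, Claim \ref{claim} holds with constants depending on $g$.
\end{lem}

\begin{thm}\label{Tlarge}
There are constants $g_1$, $C_0$, $c_0$ and $M_0$ such that Claim \ref{claim}
holds for all $g\geq g_1$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Tmain}]
By Lemma \ref{Lbounded} and Theorem \ref{Tlarge}, Claim \ref{claim} holds for
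all $g\geq2$ with a single choice of constants. By Proposition \ref{Pnoether},
there is an absolute constant $C_1\geq\max(1,C_0)$ such that the curves in the
claim satisfy $\log\Delta(Y)\leq C_1g\log M$. Put $A=M_0^{C_1}$. Given
$T\geq A^g$, let $M$ be the integer part of $T^{1/(C_1g)}$. Then $M\geq M_0$,
and both $h(Y)$ and $\log\Delta(Y)$ are at most $\log T$. Since
$M\geq T^{1/(2C_1g)}$, the theorem holds with $c=c_0/(2C_1)$.
\end{proof}

\section{The case of bounded genus}\label{Sbounded}

\begin{proof}[Proof of Lemma \ref{Lbounded}]
For an integer $t$ with $2g+1<t\leq2g+1+M^2$, let $Y_t$ be the curve
\[
   y^2=F(x)=(x-t)\prod_{k=1}^{2g+1}(x-k).
\]
It has genus $g$ and at least $2g+2$ rational points. An isomorphism between
two of these curves over $\Qb$ induces a M\"obius transformation between their
branch loci. This transformation is determined by the three branch points that
it sends to $1$, $2$ and $3$. So each isomorphism class occurs for at most
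$(2g+2)^3$ values of $t$, and we obtain at least $M$ classes once
$M\geq(2g+2)^3$.

Apply Lemma \ref{Ltrace} with $\cX=\PP^1_\ZZ$, with $\cM=\OO(g+1)$, and with
$V$ the unit disk. For $\xi\in\Lambda(Y_t)$ we have $\Tr\xi=0$ and
\[
   \Tr(y\xi)=\sum_{k=0}^{g-1}\lambda_k(\xi)\,x^k\,dx,\qquad
   \lambda_k(\xi)\in\ZZ.
\]
The forms $x^k\,dx$ are orthogonal on $V$, with squared norms $\pi/(k+1)$.
Hence
\begin{equation}\label{Ehyper}
   \abs{\lambda_k(\xi)}^2\leq(k+1)\cdot\sup_V\abs{F}\cdot\norm{\xi}^2.
\end{equation}
Since $\sup_V\abs{F}=O_g(M^2)$, Lemma \ref{Lhadamard} gives
$h(Y_t)=O_g(\log M)$.
\end{proof}

\begin{rem}\label{Rhyper}
For $F=x^{2g+2}+1$, the estimate \eqref{Ehyper} gives
$h(Y)\leq\frac12g\log g+O(g)$, and hence $\log\cond(Y)=O(g\log g)$. The factor
$\log g$ appears because we take $g$ Taylor coefficients at a single point. In
the tower we will take a bounded number of coefficients at each of about $g$
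points.
\end{rem}

\section{Differentials in the tower}\label{Stower}

\subsection{Geometric setup}\label{Ssetup}

\begin{thm}[\cite{KP}, Theorems 1.1 and 1.3]\label{TKP}
There is a tower $\cdots\to\cS_2\to\cS_1\to\cS_0$ of regular models of curves
of genus at least $2$, in which every map is finite \'etale of degree $2$,
together with a section $\Spec\ZZ\to\cS_0$ whose inverse image in $\cS_\nu$ is
a disjoint union of $2^\nu$ sections, for every $\nu$.
\end{thm}

We take $\cB:=\cS_2$ as our base. Let $B$ be its generic fiber and $b\geq2$ the
genus of $B$. Let $P_0,P_1,P_2,P_3$ be the four sections of $\cB$ given by the
theorem, and put $E=P_1+P_2+P_3$.

For $n=2^\nu$, let $\cX:=\cS_{\nu+2}$. This is an \'etale cover of $\cB$ of
degree $n$, and its generic fiber $X$ has genus $g_X=n(b-1)+1$. The inverse
image of $E$ is a sum of disjoint sections
\[
   D=Q_1+\cdots+Q_N,\qquad N:=3n.
\]
We denote line bundles and sections on $\cB$, and their pullbacks to $\cX$, by
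the same symbols. This is consistent for $\omega$, because the cover is
\'etale. Until the end of \S\ref{Sproof}, and again in \S\ref{Smittag}, the
letter $C$ stands for a constant $\geq1$ that may change from line to line. It
depends only on data chosen on $\cB$. In particular, it never depends on $n$,
or on the integer $M$ of Claim \ref{claim}.

Let $P\in\{P_1,P_2,P_3\}$. A section of a regular model lies in the smooth
locus, so the completion of $\cB$ along $P$ has coordinate ring $\ZZ[[z]]$.
Choose $w\in\QQ(B)$ vanishing at $P$, with $dw=dz$ at $P$. Then choose a small
disk $\{\abs{w}<r\}$ around $P$ in $B(\CC)$, such that $w$ is a coordinate near
its closure and the three disks are disjoint. Their inverse image in $X(\CC)$
is a disjoint union of disks $U_1,\ldots,U_N$, where $U_i$ has center $Q_i$ and
coordinate $w$. Let $V_i\subset U_i$ be the concentric disk of half the radius.
Likewise, $z$ is a formal coordinate on $\cX$ along $Q_i$.

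\subsection{Taylor coefficients}\label{Sjets}

Let $\cM$ be a line bundle on $\cB$, with a fixed holomorphic trivialization
near the closures of the three disks. On each $U_i$ we may then view sections
of $\cL:=\omega\otimes\cM$ as differentials.

\begin{lem}\label{Ljets}
There are an integer $e$, depending only on $\cM$, and homomorphisms
\[
   \lambda_{i,k}:H^0(\cX,\cL)\to\ZZ\qquad(1\leq i\leq N,\ 1\leq k\leq e)
\]
whose kernels have trivial intersection, such that
$\abs{\lambda_{i,k}(\theta)}\leq C\norm{\theta}_{V_i}$ for all
$\theta\in H^0(\cX,\cL)\otimes\CC$.
\end{lem}

\begin{proof}
Take $e\geq1$ larger than the degree of $\cL$ on $B$. For each of the three
sections $P$, the module $H^0(eP,\cL|_{eP})$ is free of rank $e$, and we fix a
basis of its dual. Each element of this basis is a fixed linear combination of
the first $e$ Taylor coefficients in $w$. It is therefore bounded by a constant
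times the $L^2$-norm on the disk of half the radius. If $Q_i$ lies above $P$,
then $eQ_i\to eP$ is an isomorphism, and we let the $\lambda_{i,k}$ be the
transported basis. A section killed by all the $\lambda_{i,k}$ vanishes on
$eD$. As $eN$ exceeds the degree of $\cL$ on $X$, such a section is zero.
\end{proof}

\subsection{Differentials of the second kind}\label{Ssecond}

Let $\Omega\subset H^0(\cX,\omega(2D))$ be the subgroup of differentials all of
whose residues vanish. The polar part of $\eta\in\Omega$ along $Q_i$ is
$a_i\,dz/z^2$ for some $a_i\in\ZZ$. In the analytic coordinate it is
$a_i\,dw/w^2$. We put $\pol(\eta):=(a_1,\ldots,a_N)$.

\begin{lem}\label{Lexact}
The sequence $0\to\Lambda(X)\to\Omega\xrightarrow{\pol}\ZZ^N\to0$ is exact.
\end{lem}

\begin{proof}
Only surjectivity needs proof. The obstruction to realizing a given polar part
lies in $H^1(\cX,\omega)$. Its image in $H^1(X,\omega)\cong\QQ$ is the sum of
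the residues, which is zero. So it is enough to show that $H^1(\cX,\omega)$ is
torsion-free. Since $\cX$ is regular and has a section, we have
$H^0(\cX_{\FF_p},\OO)=\FF_p$ for every prime $p$ (\cite{Liu}, Corollary
9.1.24). By base change and duality, $H^1(\cX,\omega)\otimes\FF_p$ has
dimension one for every $p$. Hence $H^1(\cX,\omega)\cong\ZZ$.
\end{proof}

Counting dimensions, we see that $\Omega\otimes\CC$ is the space of all
meromorphic differentials on $X(\CC)$ with poles bounded by $2D$ and without
residues. The subspace $\Omega\otimes\RR$ consists of those fixed by the
natural action of complex conjugation. We measure such a differential only on
the disks, by
\[
   \norm{\eta}_i:=\norm{w^2\eta}_{U_i},\qquad
   \norm{\eta}_*^2:=\sum_{i=1}^N\norm{\eta}_i^2.
\]
Note that $\norm{\theta}_*\leq C\norm{\theta}$ for every smooth $(1,0)$-form
$\theta$.

\begin{lem}\label{Lmittag}
There is a linear map $R:\RR^N\to\Omega\otimes\RR$ such that $\pol(R(a))=a$ and
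$\norm{R(a)}_*\leq C\abs{a}$ for all $a\in\RR^N$.
\end{lem}

\begin{proof}
See \S\ref{Smittag}.
\end{proof}

\section{Proof of Theorem \ref{Tlarge}}\label{Sproof}

\subsection{Plan of the proof}\label{Splan}

Suppose that $g\geq4b$. Let $n$ be the power of $2$ such that
\[
   (4b-1)n\leq g-1<(8b-2)n.
\]
Dividing $g-1$ by $n$ with remainder, we can write
\begin{equation}\label{Egenus}
   g-1=(2b-2+j)\,n+d,\qquad 2b\leq j\leq6b-2,\quad n\leq d<2n.
\end{equation}
We use the notation of \S\ref{Stower} for this value of $n$. Thus $j$ lies in a
fixed finite set, and
\begin{equation}\label{Esizes}
   N/3\leq d<2N/3,\qquad N\leq g\leq8bn\leq3bN.
\end{equation}
The proof has two parts.

\begin{itemize}
\item[\textbf{(A)}] We find many small differentials $\eta\in\Omega$ with
exactly $d$ poles (\S\ref{Ssmall} and \S\ref{Spoles}).
\item[\textbf{(B)}] We attach to each such $\eta$ a double cover of $X$, and we
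show that it has genus $g$ and small height (\S\ref{Scover} and
\S\ref{Sheight}).
\end{itemize}
We count the resulting curves in \S\ref{Scount}.

\subsection{Small differentials}\label{Ssmall}

By Lemma \ref{Lmittag}, a short vector $a\in\ZZ^N$ is the polar part of a small
real differential. It need not be the polar part of a small integral one. The
next proposition shows that this holds often enough.

\begin{prop}\label{Psmall}
For every integer $M\geq2$ there is a subset $\cC\subseteq\{1,\ldots,M\}^N$,
with $\abs{\cC}\geq C^{-N}M^N$, such that every $a\in\cC-\cC$ is of the form
$\pol(\eta)$ for some $\eta\in\Omega$ with $\norm{\eta}_*\leq CM\sqrt N$.
\end{prop}

\begin{proof}
Let $\TT$ be the torus $(\Lambda(X)\otimes\RR)/\Lambda(X)$, with its Haar
probability measure $\mu$. Let $Z\subseteq\TT$ be the image of the ball
$\{\norm{\theta}\leq\sqrt N\}$. We first show that
\begin{equation}\label{Emeasure}
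   \mu(Z)\geq C^{-N}.
\end{equation}
This follows from three estimates.

First, the ball has dimension $g_X\leq bN$, so it contains a cube of side
$2/\sqrt b$. Its volume is therefore at least $C^{-N}$.

Second, Proposition \ref{Pnoether} applied to $X$ gives
\[
   \covol\Lambda(X)=\exp(-h(X))\leq(2\pi^2)^{g_X/2}\leq C^N.
\]

Third, each fiber of the map from the ball to $\TT$ has at most $C^N$ points.
For this it suffices to count the $\theta\in\Lambda(X)$ with
$\norm{\theta}\leq2\sqrt N$. Since the $V_i$ are disjoint, Lemma \ref{Ljets}
with $\cM=\OO$ maps these $\theta$ injectively to vectors $v\in\ZZ^{eN}$ with
$\abs{v}^2\leq CN$. The number of such vectors is at most
\[
   \exp(CN)\sum_{v\in\ZZ^{eN}}\exp(-\abs{v}^2)\leq\exp(CN)\,2^{eN}.
\]
This proves \eqref{Emeasure}.

For $a\in\ZZ^N$, choose $\eta\in\Omega$ with $\pol(\eta)=a$ (Lemma
\ref{Lexact}), and let $\phi(a)\in\TT$ be the class of $\eta-R(a)$. This class
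does not depend on $\eta$, and $\phi:\ZZ^N\to\TT$ is a homomorphism. Averaging
over $\tau\in\TT$, we find a $\tau$ for which the set
\[
   \cC:=\{a\in\{1,\ldots,M\}^N\mid\phi(a)\in\tau+Z\}
\]
has at least $\mu(Z)M^N$ elements. If $a\in\cC-\cC$, then $\phi(a)\in Z-Z$. So
we can choose $\eta$ with $\pol(\eta)=a$ and $\norm{\eta-R(a)}\leq2\sqrt N$.
Since $\abs{a}\leq M\sqrt N$, Lemma \ref{Lmittag} gives
$\norm{\eta}_*\leq CM\sqrt N$.
\end{proof}

\subsection{Prescribing the number of poles}\label{Spoles}

The following theorem of Keevash and Long sharpens a result of Frankl and
R\"odl (\cite{FR}). It is essential for us that $\delta$ does not depend on the
size $M$ of the alphabet.

\begin{thm}[\cite{KL}, Theorem 3]\label{TKL}
Let $0<\epsilon<1/2$. There are $\delta>0$ and $N_0$, depending only on
$\epsilon$, with the following property. Let $M\geq3$, $N\geq N_0$ and $d$ be
integers with $\epsilon N<d<(1-\epsilon)N$. If no two elements of a subset of
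$\{1,\ldots,M\}^N$ differ in exactly $d$ coordinates, then this subset has at
most $M^{(1-\delta)N}$ elements.
\end{thm}

Fix $\delta$ and $N_0$ for $\epsilon=1/4$. By \eqref{Esizes}, the theorem
applies to our $d$.

\begin{cor}\label{Cpoles}
Suppose that $M\geq3$ and $N\geq N_0$, and let $\cC$ be as in Proposition
\ref{Psmall}. Then the set $W$ of vectors of weight $d$ in $\cC-\cC$ satisfies
$\abs{W}+1\geq C^{-N}M^{\delta N}$.
\end{cor}

\begin{proof}
Join two elements of $\cC$ by an edge if they differ in exactly $d$
coordinates. Every vertex of this graph has at most $\abs{W}$ neighbors. A
greedy choice therefore gives an independent set with at least
$\abs{\cC}/(\abs{W}+1)$ elements. By Theorem \ref{TKL}, this number is at most
$M^{(1-\delta)N}$.
\end{proof}

This completes Part (A).

\subsection{The double cover}\label{Scover}

We know nothing about the zeroes of the differentials found in Part (A). To
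obtain simple zeroes, we use these differentials only as $\ell$-adically small
perturbations of a fixed one.

Choose $\alpha\in H^0(\cB,\omega)$ whose zeroes on $B$ are simple and different
from $P_0,\ldots,P_3$. This is possible by Bertini's theorem, as the canonical
system of $B$ has no base points. For each $j$ with $2b\leq j\leq6b-2$, the
line bundle $\omega^{-1}((2j-1)P_0)$ has degree at least $2b+1$ on $B$, so it
is very ample there. Taking a general section and clearing denominators, we
obtain
\[
   \beta_j\in H^0(\cB,\omega^{-1}(2jP_0))
\]
whose zeroes on $B$ are simple, include $P_0$, and are different from
$P_1,P_2,P_3$ and from the zeroes of $\alpha$. Finally, fix an odd prime $\ell$
such that, over $\ZZ_{(\ell)}$, the model $\cB$ is smooth and each of the
divisors $\dv(\alpha)+\dv(\beta_j)+E$ is finite \'etale. All but finitely many
primes have this property. None of these choices depends on $g$ or $M$.

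Now let $j$ be as in \eqref{Egenus}, and put $\cM:=\OO_\cB(jP_0+E)$. Let
$\eta\in\Omega$ be such that $a=\pol(\eta)$ has weight $d$. We regard
\[
   \gamma:=\alpha+\ell\eta
\]
as a section of $\omega(2D)$, and we set
\[
   F:=\gamma\beta_j\in H^0(\cX,\cM^{\otimes2}).
\]
Let $Y_\eta\to X$ be the double cover given by $y^2=F$.

\begin{prop}\label{Pcover}
\begin{enumerate}
\item The curve $Y_\eta$ has genus $g$ and at least $n$ rational points.
\item We have $a_i\neq0$ if and only if some branch point of $Y_\eta\to X$ has
the same reduction modulo $\ell$ as $Q_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Modulo $\ell$, the divisor of $F$ is the reduction of
$\dv(\alpha)+\dv(\beta_j)+2D$. Since $\cX\to\cB$ is \'etale, the divisor
$\dv(\alpha)+\dv(\beta_j)+D$ on $\cX$ is \'etale over $\ZZ_{(\ell)}$. Hence
every zero of $F$ on $X$ whose reduction does not lie on $D$ is simple.

The complete local ring of $\cX$ at the reduction of $Q_i$ is $\ZZ_\ell[[z]]$.
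There $\beta_j$ and $\alpha/dz$ are units. Because $\eta$ has no residue, we
have
\[
   \gamma=\bigl(\ell a_i+z^2u(z)\bigr)\frac{dz}{z^2},\qquad
   u\in\ZZ_\ell[[z]]^\times.
\]
As $\ell$ is odd, $u$ becomes a square after an unramified extension of
$\ZZ_\ell$. In the coordinate $t=z\sqrt u$, the zeroes of $F$ in this residue
disk are given by $t^2+\ell a_i=0$. If $a_i\neq0$, there are two simple zeroes.
If $a_i=0$, there is one double zero, at $Q_i$. This proves (ii).

The line bundle $\cM^{\otimes2}$ has degree $2(nj+N)$ on $X$, and $F$ has $N-d$
double zeroes. So the cover has $2(nj+d)$ branch points. In particular $Y_\eta$
is geometrically connected. By the Riemann--Hurwitz formula and
\eqref{Egenus}, its genus is
\[
   1+2n(b-1)+nj+d=g.
\]
The $n$ rational points of $X$ above $P_0$ are branch points, and each of them
gives a rational point of $Y_\eta$.
\end{proof}

\subsection{The height of the double cover}\label{Sheight}

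\begin{prop}\label{Pheight}
If $\norm{\eta}_*\leq CM\sqrt N$ and $M\geq2$, then
$h(Y_\eta)\leq Cg\log M$.
\end{prop}

\begin{proof}
The function $w^2\eta/dw$ is holomorphic on $U_i$, so it is bounded by
$C\norm{\eta}_i$ on the smaller disk $V_i$. The sections $\alpha$ and $\beta_j$
and the trivialization of $\cM$ come from $B$, and $\ell$ is fixed. It follows
that
\[
   \abs{F}\leq C(1+\norm{\eta}_i)\qquad\text{on }V_i.
\]
Apply Lemma \ref{Ljets} to $\omega$ and to $\omega\otimes\cM$, and compose with
the injection of Lemma \ref{Ltrace}. For each $i$ we obtain at most $C$
homomorphisms $\Lambda(Y_\eta)\to\ZZ$, each of norm at most
$C(1+\norm{\eta}_i)$. The kernels of all these homomorphisms have trivial
intersection. Since there are only finitely many possibilities for $\cM$, the
constants are uniform. Lemma \ref{Lhadamard}, the concavity of the logarithm
and the Cauchy--Schwarz inequality now give
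\[
   h(Y_\eta)\leq C\sum_{i=1}^N\log\bigl(C(1+\norm{\eta}_i)\bigr)
   \leq CN\log\Bigl(C\Bigl(1+\frac{\norm{\eta}_*}{\sqrt N}\Bigr)\Bigr)
   \leq CN\log M.
\]
We conclude by \eqref{Esizes}.
\end{proof}

This completes Part (B).

\subsection{Counting the curves}\label{Scount}

By \eqref{Esizes}, we can choose $g_1\geq4b$ such that $g\geq g_1$ implies
$N\geq\max(N_0,4/\delta)$. Let $M\geq3$, and let $W$ be as in Corollary
\ref{Cpoles}. For each $a\in W$, choose a differential $\eta(a)$ as in
Proposition \ref{Psmall}. By Propositions \ref{Pcover} and \ref{Pheight}, the
curve $Y_{\eta(a)}$ has genus $g$, height at most $Cg\log M$, and at least
$g/(8b)$ rational points. It remains to bound the number of $a$ that give the
same curve.

Suppose that $a$ and $a'$ give the same branch locus on $X$. By Proposition
\ref{Pcover} (ii), they have the same zero coordinates. The corresponding
sections $\gamma$ and $\gamma'$ then have the same simple zeroes and the same
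double zeroes, so they are proportional. Comparing polar parts, we see that $a$
and $a'$ are proportional. Since their coordinates lie in $(-M,M)$, each branch
locus arises from at most $2M$ elements of $W$.

Next, fix a curve $Y$ of genus $g$. Over $\Qb$, a map $Y\to X$ of degree two is
given by an involution of $Y$ and an isomorphism from the quotient to $X$. By
Hurwitz's bound on automorphism groups, there are at most $(84g)^2$ such maps.
So at most $(84g)^2$ branch loci belong to one isomorphism class.

The number of isomorphism classes among the $Y_{\eta(a)}$ is therefore at least
\[
   \frac{C^{-N}M^{\delta N}-1}{2M(84g)^2}.
\]
We have $M\leq M^{\delta N/4}$, because $N\geq4/\delta$. Since $g\leq3bN$,
there is an $M_0$, independent of $g$, such that
$4(84g)^2C^N\leq M^{\delta N/4}$ for all $M\geq M_0$. For these $M$, the number
of classes is at least $M^{\delta N/2}\geq M^{\delta g/(6b)}$. This proves
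Theorem \ref{Tlarge}.\qed

\section{Proofs of technical results}\label{Stechnical}

\subsection{Proof of Proposition \ref{Pnoether}}\label{Snoether}

Let $m_p$ be the number of irreducible components of $\cY_{\overline{\FF}_p}$,
and let $b_p$ be its first Betti number. This fiber is connected, so
\[
   a_p=(m_p-1)+(2g-b_p)+\Sw_p.
\]
The first cohomology group of the fiber injects into the inertia invariants of
the first cohomology group of $Y_{\Qb}$. Hence $a_p$ is at least the exponent
of $p$ in $\cond(Y)$, and $\cond(Y)\leq\Delta(Y)$.

Give $\omega$ the Arakelov metric, and let $\delta_{\mathrm F}$ be Faltings'
delta invariant of $Y(\CC)$. The Noether formula for $\cY$ reads
\begin{equation}\label{Enoether}
   12h(Y)=(\omega,\omega)+\log\Delta(Y)+\delta_{\mathrm F}-4g\log(2\pi).
\end{equation}
For semistable models this is due to Faltings (\cite{Faltings}), with the
constant determined by Moret-Bailly (\cite{MB}). It is obtained by taking
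arithmetic degrees in Mumford's isomorphism
$(\det H^0(Y,\omega))^{\otimes12}\cong\langle\omega,\omega\rangle$. The
archimedean term depends only on $Y(\CC)$. For an arbitrary regular model,
Saito (\cite{Saito}, Theorem 1) proved that the order of this isomorphism at
$p$ is $a_p$, which gives \eqref{Enoether} in general. Moreover, Wilms
(\cite{Wilms}, Corollary 1.2) proved that
\[
   \delta_{\mathrm F}>-2g\log(2\pi^4)
\]
for every compact Riemann surface of genus $g\geq1$. Since
$2\log(2\pi^4)+4\log(2\pi)=6\log(2\pi^2)$, the proposition follows once we know
that $(\omega,\omega)\geq0$.

For semistable models this is \cite{Faltings}, Theorem 5. The extension to
minimal regular models is also known (see \cite{Sun}), and we include the
argument. Let $K$ be a number field over which the minimal regular model $\cY'$
of $Y_K$ is semistable. Let $\cW$ be a regular model of $Y_K$ over $\OO_K$ that
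dominates both $\cY\otimes\OO_K$ and $\cY'$. Let $\cL_1$ and $\cL_2$ be the
pullbacks to $\cW$ of their dualizing sheaves over $\OO_K$. These agree on the
generic fiber, so $\cL_1=\cL_2(G)$ for a vertical divisor $G$. By minimality,
both have nonnegative degree on every vertical curve.

We show that $G$ is effective. Since $\cW\to\cY'$ is a sequence of blowups, we
have $\cL_2\subseteq\omega_{\cW/\OO_K}$. At the generic point of a vertical
curve that is not contracted in $\cY\otimes\OO_K$, the scheme $\cW$ agrees with
the normalization of $\cY\otimes\OO_K$, and duality gives
$\omega_{\cW/\OO_K}\subseteq\cL_1$. So if we write $G=G_+-G_-$, with $G_\pm$
effective and without common components, then $G_-$ is supported on contracted
curves. On such a curve $\cL_1$ has degree zero. Hence
$(G,G_-)=-(\cL_2,G_-)\leq0$, and
\[
   (G_-,G_-)=(G_+,G_-)-(G,G_-)\geq0.
\]
The intersection form on contracted curves is negative definite, so $G_-=0$. It
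follows that
\[
   [K:\QQ]\,(\omega,\omega)=(\cL_1,\cL_1)
   =(\cL_2,\cL_2)+(G,\cL_1\otimes\cL_2)\geq(\cL_2,\cL_2)\geq0,
\]
where the last inequality is the semistable case.\qed

\subsection{Proof of Lemma \ref{Lmittag}}\label{Smittag}

On each of the three disks in $B(\CC)$, fix a smooth function $\rho$ with
compact support that equals $1$ near the center. For $a\in\RR^N$, let $u$ be
the function on $X(\CC)\setminus D$ that equals $-a_i\rho/w$ on $U_i$ and
vanishes outside the $U_i$. The form $\bar\partial u$ vanishes near $D$, so it
extends to a smooth $(0,1)$-form $\psi$ on $X(\CC)$. As the $U_i$ are disjoint
copies of three fixed disks, we have
\[
   \norm{\psi}\leq C\abs{a},\qquad\norm{\partial u}_*\leq C\abs{a}.
\]

By Hodge theory there is an orthogonal decomposition
$\psi=\bar\partial v+\bar\theta$, where $v$ is a smooth function and $\theta$
is a holomorphic differential. Stokes' theorem gives
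\[
   \norm{\partial v}=\norm{\bar\partial v}\leq\norm{\psi}.
\]
No constant depending on $X$ enters here. Put $\eta=\partial u-\partial v$.
Outside $D$ we have
\[
   \bar\partial\eta=-\partial(\psi-\bar\partial v)=-\partial\bar\theta=0.
\]
Near $Q_i$, the form $\eta-a_i\,dw/w^2=-\partial v$ is smooth, and therefore
holomorphic. So $\eta$ lies in $\Omega\otimes\CC$, depends linearly on $a$, and
satisfies $\pol(\eta)=a$ and $\norm{\eta}_*\leq C\abs{a}$.

Finally, let $R(a)$ be the average of $\eta$ and its image under complex
conjugation. The points $Q_i$ and the coordinates $w$ are defined over $\QQ$,
so conjugation preserves both $\norm{\cdot}_*$ and the real vector $a$. Thus
$R(a)$ lies in $\Omega\otimes\RR$ and has the required properties.\qed

\end{document}
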